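# Resonant Acoustic Signatures of a Mirror Twin Higgs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve for the sound waves of the twin baryon-photon plasma of the Mirror Twin Higgs model in the radiation era, for arbitrary twin baryon loading. The twin wave starts out in gravitational resonance with the visible one, and leaves resonance as it slows down. This changes the amplitude and phase of the twin acoustic oscillations in the matter power spectrum by a factor that we obtain in closed form. The factor departs from unity as $k^{-1/2}$, and it measures the ratio of the twin baryon and twin photon densities. We also calculate the effect on the cosmic microwave background (CMB), to first order in the twin energy density. Even perfectly coupled twin photons shift and lower the acoustic peaks, so the twin sector cannot be described by a free-streaming fraction alone. We give this shift in closed form, and reduce the case of a finite decoupling time to one integral over the coupled epoch. The exact solutions treat the visible radiation as a perfect fluid. We derive the leading small-scale terms without that assumption.

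## 1 Introduction

The Mirror Twin Higgs (MTH) [1] protects the Higgs mass with a copy of the Standard Model (SM) that carries no SM charges. The copy has its own photon, neutrinos, electrons and baryons. Their radiation is compatible with the CMB if the visible sector is reheated preferentially at late times [2].

Chacko, Curtin, Geller and Tsai [3] identified two signals of this cosmology. In large scale structure (LSS), twin baryon acoustic oscillations (TBAO) suppress the matter power spectrum and imprint a pattern on it. They computed this numerically and described it as a constant suppression modulated by $\cos k\hat r_s$, with $\hat r_s$ the twin sound horizon. In the CMB, they argued that the free-streaming fraction of the radiation keeps its SM value until twin recombination, so that the associated shifts of the peaks vanish. They left the effect of twin recombination for a detailed calculation.

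Both signals have since been computed with Boltzmann codes and fitted to data, for the MTH [4] and for related dark sectors [5–8]. Analytic results are more limited. WKB treatments of a baryon-loaded plasma [5, 9] either leave the gravitational driving as an integral, or take it to end at horizon entry with negligible loading. The CMB shift is known for a species that always streams freely [10, 11]. Choi, Chiang and LoVerde [12] extended it to unloaded radiation that decouples, in terms of nested integrals evaluated numerically. Closest to our work, Ghosh, Ho and Tsai [13] showed that loading by dark matter also shifts the peaks. They explained this with a model of two gravitationally coupled oscillators, and found a shift linear in the interacting dark matter fraction.

In this paper we solve the loaded problem to all orders in the loading. The MTH requires this, because a few percent of the dark matter is enough to load the cold twin photons heavily. To our knowledge the following results are new:

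- the exact amplitude and phase of the TBAO, Eq. (12), and their $k^{-1/2}$ behavior;
- the exact CMB shift from a tightly coupled loaded plasma, Eq. (22);
- the CMB shift for arbitrary loading and decoupling time, Eq. (26).

The physics is as follows. Early on, the two plasmas have the same sound speed, and the gravitational potential of the visible wave oscillates at the natural frequency of the twin wave. This resonance lasts until twin baryons slow the twin wave and the two drift out of phase. The accumulated effect is a Fresnel integral, which is the origin of the square root. Ordinary baryon oscillations have no such effect at this order, since the visible plasma is the source of its own driving.

The outline is as follows. In Sec. 2 we define the parameters and solve for the twin sound wave. Sec. 3 treats the matter power spectrum and Sec. 4 the CMB. In Sec. 5 we include SM neutrinos, SM baryons and diffusion at leading order on small scales. We conclude in Sec. 6.

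## 2 The Twin Plasma in the Radiation Era

### 2.1 Input Parameters

As in [3], the model is specified by $\Delta N_{\rm eff}$, the ratio of electroweak scales $v_B/v_A$, and the fraction $r_{\rm all}$ of dark matter in twin baryons. Hats denote twin quantities. Let $\tau$ be conformal time, and let primes denote derivatives with respect to $y=k\tau/\sqrt3$. In the radiation era $a\propto y$, and we define

$$
\epsilon=\frac{\rho_{\hat\gamma}}{\rho_r},\qquad 
\hat R=\frac{3\rho_{\hat b}}{4\rho_{\hat\gamma}}=\beta y,\qquad 
\beta=\frac{k_\beta}{k},
\tag{1}
$$

where $\rho_r$ is the total radiation density. Using $\rho_{\hat\gamma}/\rho_\gamma=\Delta N_{\rm eff}/7.4$,

$$
k_\beta=\frac{3\sqrt3}{4}\frac{\Omega_{\hat b}}{\Omega_{\hat\gamma}}H_0\sqrt{\Omega_r}\simeq0.10\,\frac{r_{\rm all}}{\Delta N_{\rm eff}}\ {\rm Mpc}^{-1}.
\tag{2}
$$

The twin plasma decouples at scale factor $a_d$, where $y=y_d$. Rescaling SM recombination gives $a_d\approx(\hat T/T)(v_A/v_B)/1100$. The twin helium abundance, which was revised in [4], enters our results only through the twin opacity. As a benchmark we take $r_{\rm all}=0.1$, $\Delta N_{\rm eff}=0.3$ and $v_B/v_A=3$. Then $\epsilon\simeq0.023$, $k_\beta\simeq0.034\ {\rm Mpc}^{-1}$ and $\hat R(a_d)\simeq1.2$.

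In Secs. 2–4 we make three approximations.

1. Radiation dominates, and the twin sector is a small part of the total energy density.
2. The visible radiation is a perfect fluid with sound speed $1/\sqrt3$.
3. Twin photons and baryons are tightly coupled for $y<y_d$ and uncoupled afterwards.

We assume nothing about the size of $\beta$ or $y_d$. Under these approximations the twin neutrinos drop out of the comparisons we make.

### 2.2 Acoustic Oscillations

We use the metric $ds^2=a^2[-(1+2\psi)d\tau^2+(1-2\phi)d{\bf x}^2]$ and write $\Phi_\pm=\psi\pm\phi$. For each species we follow [10] in using $d=\delta\rho/(\rho+p)-3\phi$. The adiabatic mode is normalized so that $d=-1$ and $d'=0$ at $y=0$.

#### 2.2.1 Oscillations in the SM

Photons and cold dark matter (CDM) obey [10, 14]

$$
d_\gamma''+d_\gamma=-3\Phi_+,\qquad (y\,d_c')'=-3y\psi .
\tag{3}
$$

Without the twin sector, the solution is

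$$
\psi=\phi=\frac{2j_1(y)}{3y},\qquad 
d_\gamma=\cos y-\frac{2\sin y}{y},\qquad 
d_c=1-2\,{\rm Cin}\,y-\frac{2\sin y}{y}.
\tag{4}
$$

Here ${\rm Cin}\,y=\int_0^y(1-\cos t)\,dt/t$, which approaches $\ln y+\gamma_E$ at large $y$.

#### 2.2.2 Oscillations in the Mirror Sector

The coupled twin photons and baryons share one perturbation $\hat d$. Adding their Euler equations gives

$$
\mathcal D\hat d\equiv\big[(1+\beta y)\hat d'\big]'+\hat d=-3\Phi_+-3\beta y\psi=-2(2+\beta y)\frac{j_1(y)}{y}.
\tag{5}
$$

Direct differentiation shows that $\mathcal D(\sin y/y)=(2+\beta y)j_1/y-\beta\sin y$. Therefore

$$
\hat d=w-\frac{2\sin y}{y},\qquad \mathcal Dw=-2\beta\sin y,\qquad w(0)=1,\quad w'(0)=0 .
\tag{6}
$$

Define $m=\sqrt{1+\beta y}$ and $z=2i/\beta$. The homogeneous solutions are $h=K_0(zm)$ and its complex conjugate $\bar h$. The initial values are $h(0)=K_0(z)$ and $h'(0)=-iK_1(z)$, and the Bessel Wronskian on the imaginary axis reads

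$$
K_0(z)K_1(\bar z)+K_1(z)K_0(\bar z)=\frac{\pi\beta}{2}.
\tag{7}
$$

The quantity $U=m^2(hw'-h'w)$ satisfies $U'=-2\beta h\sin y$. Solving for $w$ from $U$ and $\bar U$ gives

$$
w=\frac{4}{\pi\beta}\,{\rm Im}\,(\bar hU),\qquad U(y)=iK_1(z)-2\beta\int_0^y h(t)\sin t\,dt .
\tag{8}
$$

The integral can be evaluated exactly as $y\to\infty$. Let a tilde denote the Laplace transform, and set $W(p)=p\tilde h(p)$. The transform of $\mathcal Dh=0$ is

$$
(p+1/p)W-\beta p\,\frac{dW}{dp}=p\,h(0)+h'(0).
$$

The solution that is bounded as $p\to+\infty$ is

$$
W(p)=\frac1\beta\int_p^\infty dq\,\Big[h(0)+\frac{h'(0)}{q}\Big]\,e^{-[(q-1/q)-(p-1/p)]/\beta}.
\tag{9}
$$

For $p=\pm i$, substitute $q=\pm ie^t$ and use

$$
\int_0^\infty e^{-z\cosh t}dt=K_0(z),\qquad\int_0^\infty e^{\pm t}e^{-z\cosh t}dt=K_1(z)\pm\frac{e^{-z}}{z},
$$

continued from ${\rm Re}\,z>0$. At $p=i$ the products of Bessel functions cancel, and at $p=-i$ they combine into Eq. (7). We find $W(i)=\frac12K_0(z)$ and $W(-i)=\frac12K_0(z)-\frac{i\pi}2e^{-z}$. Hence

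$$
\int_0^\infty h\sin y\,dy=\frac{W(i)+W(-i)}2=\frac{K_0(z)}2-\frac{i\pi}4e^{-z}.
\tag{10}
$$

We now insert $U(\infty)$ and $h\simeq\sqrt{\pi/2zm}\,e^{-zm}$ into Eq. (8). At late times the twin wave is

$$
\hat d\to(1+\hat R)^{-1/4}\,{\rm Re}\big[\hat Z\,e^{ik\hat r_s}\big],\qquad k\hat r_s=\int_0^y\frac{dy}{m}=\frac{2(m-1)}{\beta},
\tag{11}
$$

with

$$
\boxed{\ \hat Z=\sqrt{\frac{2z}{\pi}}\left\{e^z\Big[K_1(z)-\frac2zK_0(z)\Big]+\frac{i\pi}{z}\right\},\qquad z=\frac{2ik}{k_\beta}.\ }
\tag{12}
$$

The remaining, driven part of $\hat d$ is the Green's function integral of the source in Eq. (5) over $(y,\infty)$. The source has frequency 1 and the free wave has frequency $1/m<1$. One integration by parts then shows that this part is $O(y^{-2})$ at fixed $\hat R$.

The usual small-scale approximation [9] amounts to $\hat Z=1$. The large-argument series of $K_0$ and $K_1$ give instead

$$
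\hat Z=1+\sqrt{\pi\beta}\,e^{i\pi/4}+\frac{13i}{16}\beta-\frac{17}{512}\beta^2+O(\beta^3).
\tag{13}
$$

As a check, take $\beta\to\infty$. The small-argument forms of $h$ and $U(\infty)$ give $w\simeq1-2\gamma_E-2\ln y$ for $1\ll y\ll\beta$. This is the CDM solution in Eq. (4), as it must be for a plasma dominated by its baryons.

## 3 LSS Signals

Let $S=d_{\hat b}-d_c$ be the difference between the twin baryon and CDM perturbations, and define their relative momentum $P=\beta yS'$. Before decoupling, Eqs. (4) and (6) give

$$
S=w-1+2\,{\rm Cin}\,y,\qquad P=\beta\,(yw'+2-2\cos y),\qquad P'=-(w''+w).
\tag{14}
$$

After decoupling both components fall in the same potential, so $P$ is constant and $S$ is linear in $\ln a$.

The total dark matter perturbation $d_c+r_{\rm all}S$ is then also linear in $\ln a$ once $y\gg1$. Hu and Sugiyama [9] matched such a solution through matter-radiation equality. The final growing mode is proportional to its value extrapolated to a fixed scale factor $a_M$ of order $a_{\rm eq}$. If SM baryons are neglected, $a_M=4e^{-3}a_{\rm eq}$. Define

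$$
G=\ln(a_M/a_d),\qquad \Lambda=\ln y_d+G+\gamma_E-\tfrac12 .
$$

The extrapolated value of $d_c$ is $-2\Lambda$. The ratio of the power spectrum to that of a model with the twin baryons replaced by CDM is therefore $\mathcal T^2$, where

$$
\mathcal T=1-\frac{r_{\rm all}}{2\Lambda}\Big[w-1+2\,{\rm Cin}\,y+G\,(yw'+2-2\cos y)\Big]_{y=y_d}.
\tag{15}
$$

This holds for $k\gg k_{\rm eq}$ and $a_d\ll a_{\rm eq}$, at any loading and any $y_d$. It omits the ordinary baryon oscillations. It also omits the gravitational effect of the twin plasma on the CDM, which is of order $\epsilon$ and $r_{\rm all}a_d/a_{\rm eq}$, up to logarithms.

For $y_d\gg1$ at fixed $\hat R_d=\hat R(a_d)$, Eq. (11) gives

$$
\mathcal T\simeq1-r_{\rm all}+\frac{r_{\rm all}\,G\,y_d}{2\Lambda\,(1+\hat R_d)^{3/4}}\;|\hat Z|\,\sin\!\big(k\hat r_s+\arg\hat Z\big),
\tag{16}
$$

with $\hat r_s$ evaluated at decoupling. The constant term reproduces the suppression $(1-r_{\rm all})^2$ of [3]. The sine is the familiar velocity overshoot [9]. The new element is $\hat Z$. The terms dropped from the oscillation are of relative order $1/y_d$, whereas $\hat Z-1$ is of order $(\hat R_d/y_d)^{1/2}$. The resonance is thus the leading correction to the WKB result.

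Table 1 shows that the correction is large. At $\beta=0.1$ the oscillation is 48% stronger than the WKB estimate, and its phase is shifted by 0.33 radians. Sec. 5 shows that SM neutrinos multiply the leading term of the correction by about 0.57.

| $\beta$ | benchmark $k$ (Mpc$^{-1}$) | $\lvert\hat Z\rvert$ | $\arg\hat Z$ | ${\rm Re}\,\mathcal L$ | ${\rm Im}\,\mathcal L$ |
|---|---|---|---|---|---|
| 0.01 | 3.4 | 1.13 | 0.12 | −0.111 | 0.076 |
| 0.03 | 1.1 | 1.24 | 0.20 | −0.175 | 0.101 |
| 0.1 | 0.34 | 1.48 | 0.33 | −0.269 | 0.115 |
| 0.3 | 0.11 | 1.92 | 0.50 | −0.358 | 0.100 |

*Table 1. The TBAO factor $\hat Z$ of Eq. (12) and the CMB function $\mathcal L$ of Eq. (22), evaluated from the large-$z$ series.*

The factor $\hat Z$ depends only on $k/k_\beta$. It does not depend on $v_B/v_A$, the helium fraction or the decoupling time. A phase proportional to $k^{-1/2}$ also cannot be absorbed into $\hat r_s$. In principle the TBAO phase therefore measures $\Omega_{\hat b}/\Omega_{\hat\gamma}$, while the overall suppression measures $\Omega_{\hat b}$. Together they determine the twin photon density from LSS alone. Comparison with $\Delta N_{\rm eff}$ then tests the MTH prediction that photons carry a fraction $4.4/7.4$ of the twin radiation.

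## 4 CMB Signals

We compare the MTH with a reference model that has the same background. In the reference model the twin photons are an unloaded perfect fluid and the twin baryons are CDM. Its free-streaming fraction equals the SM value at all times, so it realizes the prediction of [3].

Write the late-time visible oscillation as ${\rm Re}\,[Ze^{iy}]$ and define

$$
Z_{\rm MTH}/Z_{\rm ref}=1+\epsilon\,\mathcal S+O(\epsilon^2).
\tag{17}
$$

The acoustic amplitude changes by the fraction $\epsilon\,{\rm Re}\,\mathcal S$. The peaks move by $\delta\ell\simeq-(\ell_A/\pi)\,\epsilon\,{\rm Im}\,\mathcal S$, with $\ell_A\simeq300$. For a species that always streams freely, Bashinsky and Seljak [10] found

$$
\mathcal S_{\rm fs}=-0.268+0.191\pi i .
$$

We do not treat the separate effects of the suppressed matter perturbations on lensing and on the zero point of the oscillation.

### 4.1 Response of the Visible Photons

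Let $D(x,y)$ be the twin photon distribution, normalized so that its monopole is $d_{\hat\gamma}$. Here $x=\sqrt3\mu$, where $\mu$ is the cosine of the angle between $\bf k$ and the photon direction. Brackets denote the average over $|x|\le\sqrt3$, so $\langle x^2\rangle=1$. The anisotropic stress $\Pi=\langle(x^2-1)D\rangle$ produces $\Phi_-=2\epsilon\Pi/3y^2$.

In the radiation era the Einstein equations combine into [11, 12]

$$
\Phi_+''+\frac4y\Phi_+'+\Phi_+=\Phi_-''+\frac2y\Phi_-'+3\Phi_-+\frac{24\pi G_Na^2}{k^2}\Big(\delta p-\frac{\delta\rho}3\Big).
$$

Subtract the same equation for the reference model. The $O(\epsilon)$ correction to the background is common to both models and cancels. Radiation does not contribute to the last term, and the twin baryons contribute $-4\epsilon\beta S/3y$. The difference $F$ between the two values of $\Phi_+$ therefore obeys

$$
yF''+4F'+yF=\Sigma,\qquad \Sigma=(y\Phi_-)''+3y\Phi_--\tfrac43\epsilon\beta S .
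\tag{18}
$$

Early tight coupling gives $F(0)=\Phi_-(0)=0$. The Laplace transform of Eq. (18) is $-(p^2+1)\,d\tilde F/dp+2p\tilde F=\tilde\Sigma$, and its decaying solution is

$$
\tilde F(p)=(p^2+1)\int_p^\infty\frac{\tilde\Sigma(q)\,dq}{(q^2+1)^2}.
$$

Letting $p\to i$ from the right gives $\tilde F(i)=\tilde\Sigma(i)/2i$. By Eq. (3), the change in $\tilde d_\gamma$ is $-3\tilde F/(p^2+1)$. Its residue at $p=i$ equals $\epsilon\mathcal S/2$, so $\epsilon\mathcal S=\frac32\tilde\Sigma(i)$. Since $\beta S'=P/y$ and $S(0)=0$, this becomes

$$
\mathcal S=2\int_0^\infty\frac{dy}{y}\,e^{-iy}\,\big[\Pi(y)+iP(y)\big].
\tag{19}
$$

After decoupling $P$ is constant and $\Pi$ decays by phase mixing, so the integral converges. The derivation did not use abrupt decoupling, and it applies to any twin ionization history.

A description in terms of the free-streaming fraction accounts only for $\Pi$. The second term involves the same relative momentum $P$ that generates the TBAO.

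### 4.2 Before Twin Recombination

First let the plasma stay coupled, so that $\Pi=0$, and call the result $\mathcal L(\beta)$. Then $\mathcal L=2iV(i)$, where $V$ is the Laplace transform of $P/y$.

Let $\omega_1(p)$ be the transform of $w'$. The second relation in Eq. (14) gives $V=\beta[\omega_1+\ln(1+p^{-2})]$. The third gives $dV/dp=-\tilde P=(1+p^{-2})\,\omega_1+p^{-2}$. Eliminating $\omega_1$,

$$
\frac{dV}{dp}-\frac{1+p^{-2}}{\beta}V=p^{-2}-(1+p^{-2})\ln(1+p^{-2}).
\tag{20}
$$

The integrating factor is the same as in Eq. (9). Integrating along $p=ie^t$, we obtain

$$
\mathcal L=-2\int_0^\infty dt\,\Big[e^{-t}+2\sinh t\,\ln(1-e^{-2t})\Big]\,e^{-z(\cosh t-1)} .
\tag{21}
$$

Write $\ln(1-e^{-2t})=\ln(2\sinh t)-t$. The term proportional to $t$ gives $K_0$ after an integration by parts. With $s=\cosh t-1$, the remaining logarithmic term is

$$
\int_0^\infty ds\,e^{-zs}\ln[4s(s+2)]=\frac1z\Big[\ln\frac8z-\gamma_E+e^{2z}E_1(2z)\Big].
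$$

Collecting terms,

$$
\boxed{\ \mathcal L=-2e^z\Big[K_1(z)-\frac2zK_0(z)\Big]-\frac2z\Big[\ln\frac8z-\gamma_E-1+e^{2z}E_1(2z)\Big].\ }
\tag{22}
$$

The Bessel combination is the one that appears in the TBAO factor, Eq. (12). The two limits are

$$
\mathcal L=-\sqrt{\pi\beta}\,e^{-i\pi/4}+i\beta\Big[\ln4\beta-\gamma_E-1-\frac{i\pi}2\Big]+O(\beta^{3/2}),\qquad \mathcal L(\infty)=-2(3-4\ln2).
\tag{23}
$$

The term linear in $\beta$ enters through $\epsilon\beta$, which is proportional to $r_{\rm all}$. It moves the peaks to higher $\ell$ and, apart from the logarithm, is insensitive to the twin radiation density. These are the sign and scaling found in [13]. The square-root term shifts the phase in the opposite direction.

The sign of the total shift is fixed at every loading. With $u=2(\cosh t-1)$, Eq. (21) reads

$$
\mathcal L=-2\int_0^\infty du\,e^{-iu/\beta}\sum_{n\ge2}\Big(1-\frac1n\Big)e^{-2nt}.
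$$

Each term is the Laplace transform of a positive function, since $e^{-2nt}=2n\int_0^\infty e^{-(u+2)s}I_{2n}(2s)\,ds/s$. Doing the $u$ integral shows that $\mathcal L/\mathcal L(\infty)$ is an average of $\beta s/(\beta s+i)$ over a probability distribution in $s>0$ that does not depend on $\beta$. Thus ${\rm Re}\,\mathcal L$ decreases monotonically with $\beta$, and

$$
-2(3-4\ln2)<{\rm Re}\,\mathcal L<0,\qquad 0<{\rm Im}\,\mathcal L<3-4\ln2\simeq0.227 .
\tag{24}
$$

A coupled twin plasma therefore always lowers the peaks and moves them to smaller $\ell$, although none of it streams freely. Table 1 shows that at $\beta\simeq0.1$ it lowers the amplitude as much as free-streaming radiation would, with about one fifth of the phase shift. No value of the free-streaming fraction reproduces this combination.

### 4.3 Including Twin Recombination

The twin Boltzmann equation is $D'+ixD=-3ix\Phi_++C$, where $C$ is the collision term. Its solution is

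$$
D=D_{\rm fs}+\int_0^ye^{-ix(y-y')}C(x,y')\,dy',
$$

where $D_{\rm fs}$ is the collisionless solution. In Eq. (19), $D_{\rm fs}$ contributes $\mathcal S_{\rm fs}$. We exchange the order of integration in the collision term and integrate the $P$ term by parts. With $\mathcal E(x,y)=e^{ixy}E_1\big(i(1+x)y\big)$, the result is

$$
\mathcal S=\mathcal S_{\rm fs}+2\int_0^\infty dy\,\Big[\big\langle(x^2-1)\,\mathcal E\,C\big\rangle+iE_1(iy)\,P'\Big].
\tag{25}
$$

During tight coupling $D=\hat d+ix\hat d'$. Substituting this into the Boltzmann equation, and using $\hat d''+\hat d+3\Phi_+=w''+w=-P'$, gives $C=-(x^2-1)\hat d'-ixP'$. Both $C$ and $P'$ vanish after decoupling. Hence

$$
\boxed{\ \mathcal S(\beta,y_d)=\mathcal S_{\rm fs}-2\int_0^{y_d}dy\,\Big[\hat d'\,M_2+i\,(w''+w)\,M_1\Big],\ }
\tag{26}
$$

where $\hat d$ and $w$ are given by Eqs. (6) and (8), and

$$
M_1=E_1(iy)-\big\langle x(x^2-1)\,\mathcal E\big\rangle,\qquad M_2=\big\langle(x^2-1)^2\,\mathcal E\big\rangle .
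$$

These kernels contain no model parameters, and they can be written explicitly. For a polynomial $q(x)$, set $Q=\sum_n(-1)^nq^{(n)}(x)/(iy)^{n+1}$. The relation $\partial_x\mathcal E=iy\mathcal E-e^{-iy}/(1+x-i0)$ gives

$$
2\sqrt3\,\langle q\,\mathcal E\rangle=\big[Q\,\mathcal E\big]_{-\sqrt3}^{\sqrt3}+e^{-iy}\int_{-\sqrt3}^{\sqrt3}\frac{Q\,dx}{1+x-i0},
$$

and the last integral is elementary. Eq. (26) is the radiation-era answer to the question left open in [3].

For $y_d\ll1$ at fixed $\hat R_d$, we have $\hat d'=-y/3+O(y^3)$ and $P'=O(y^2)$. As $y\to0$,

$$
{\rm Im}\,M_2\to-\frac\pi2\big\langle(x^2-1)^2\,{\rm sgn}(1+x)\big\rangle=-\frac{4\pi}{15\sqrt3}.
$$

It follows that

$$
{\rm Im}\,\mathcal S=0.191\pi-\frac{4\pi}{45\sqrt3}\,y_d^2+O(y_d^3\ln y_d).
\tag{27}
$$

The loading drops out at this order, and on these scales the twin photons act almost as free-streaming radiation.

For $y_d\to\infty$ at fixed $\beta$, $\mathcal S$ approaches $\mathcal L(\beta)$. The approach is slow. At large $y$ we can expand $\mathcal E$ in powers of $1/y$ and use $\langle(x-1)^2(x+1)\rangle=0$ and $\langle(x-1)^2\rangle=2$. This gives $M_2\simeq2e^{-iy}/y^2$. For $\beta=0$, where $\mathcal L=0$ and $\hat d'\simeq-\sin y$, we find

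$$
\mathcal S(0,y_d)=\frac{2i}{y_d}+O(y_d^{-2}).
\tag{28}
$$

## 5 SM Neutrinos, SM Baryons and Diffusion

We now relax the second and third approximations of Sec. 2.1. The calculation in this section is a leading-order expansion on small scales. It uses the coupled-oscillator picture of [13], and it provides an independent check of the exact results.

Let $f_\gamma=\rho_\gamma/\rho_r\simeq0.57$. Let $R=\beta_{\rm SM}y$ be the visible baryon loading, with $k\beta_{\rm SM}\simeq0.0026\ {\rm Mpc}^{-1}$. Let $\kappa$ and $\hat\kappa$ be the diffusion damping rates per unit $y$.

For $y\gg1$ and $R,\hat R\ll1$, the Poisson equation gives the resonant part of the potential,

$$
-3\Phi_+\simeq\frac{4}{y^2}\big(f_\gamma d_\gamma+\epsilon\hat d\big).
$$

Neutrinos and CDM oscillate at the acoustic frequency only in response to this $O(y^{-2})$ potential, so they feed back at higher order. They do affect the amplitude at horizon entry, but equally for the two plasmas.

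Write $d_\gamma={\rm Re}\,[A_1e^{iy}]$ and $\hat d={\rm Re}\,[A_2e^{iy}]$ with slowly varying amplitudes. Then

$$
iA_1'=\Big(\frac R2-i\kappa\Big)A_1+\frac2{y^2}(f_\gamma A_1+\epsilon A_2),\qquad 
iA_2'=\Big(\frac{\hat R}2-i\hat\kappa\Big)A_2+\frac2{y^2}(f_\gamma A_1+\epsilon A_2).
$$

The natural reference is now a twin plasma with the same loading and opacity as the visible one, as in the mirror scaling solution of [15]. It has $A_1=A_2\equiv A$. Setting $b_j=A_j/A$ gives

$$
b_1'=\frac{2i\epsilon}{y^2}(b_1-b_2),\qquad b_2'=-\chi'b_2-\frac{2if_\gamma}{y^2}(b_1-b_2),
\tag{29}
$$

where

$$
\chi=\frac i4\,\Delta\beta\,y^2+\int_0^y(\hat\kappa-\kappa)\,dy,\qquad\Delta\beta=\beta-\beta_{\rm SM}.
$$

Initially $b_1=b_2=1$. The two amplitudes separate at a time $y_c$, which is the earlier of $y_d$ and the time when $|\chi|\sim1$. For $y_c\gg1$ the coupling acts only perturbatively. After decoupling, the twin photons lose coherence over an interval $\Delta y\sim1$. This contributes only $O(\epsilon/y_d^2)$, so we may set $b_2=0$ for $y>y_d$. One iteration of Eq. (29) gives

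$$
\mathcal S\simeq2i\int_0^\infty\frac{dy}{y^2}\Big[1-\Theta(y_d-y)\,e^{-\chi}\Big].
\tag{30}
$$

The neglected terms are of relative order $y_c^{-1}\ln y_c$ and $a(y_c)/a_{\rm eq}$. The leading term does not depend on the neutrino fraction.

If decoupling comes first, Eq. (30) reproduces Eq. (28). If diffusion comes first, with $\chi=(y/y_D)^3$, it gives $\mathcal S\simeq2i\,\Gamma(2/3)/y_D$, which falls as $k^{-1/3}$. In the MTH the twin opacity is smaller than the visible one, so $|e^{-\chi}|\le1$. At this order, therefore,

$$
{\rm Im}\,\mathcal S\ \ge\ \frac{2}{y_d}
\tag{31}
$$

for every twin baryon abundance.

If dephasing comes first and $\Delta\beta>0$, we use $\int_0^\infty(1-e^{-\alpha y^2})\,dy/y^2=\sqrt{\pi\alpha}$. Iterating both equations in (29) gives

$$
\mathcal S\simeq-\sqrt{\pi\Delta\beta}\;e^{-i\pi/4},\qquad 
\frac{\hat Z}{Z}\simeq1+2if_\gamma\int_0^\infty\frac{dy}{y^2}\,(1-e^{\chi})=1+f_\gamma\sqrt{\pi\Delta\beta}\;e^{i\pi/4}.
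\tag{32}
$$

For $f_\gamma=1$ and $\beta_{\rm SM}=0$, these agree with the leading terms of Eqs. (23) and (13), which were derived by a different method. They also tie the two signals together:

$$
\frac{\hat Z}{Z}-1\simeq-f_\gamma\,\bar{\mathcal S}.
\tag{33}
$$

The expansion is accurate for $\hat Z$ over the range of Table 1, but it converges slowly for the CMB. At $\beta=0.01$ the exact phase is still about 40% below its leading term, so the results of Sec. 4 are needed at observable multipoles.

## 6 Conclusions

We have solved for the twin sound wave in the radiation era at arbitrary baryon loading, and calculated its imprint on LSS and on the CMB. The gravitational resonance with the visible plasma multiplies the TBAO by the factor in Eq. (12). This changes their amplitude by tens of percent and gives them a $k^{-1/2}$ phase that measures $\Omega_{\hat b}/\Omega_{\hat\gamma}$. In the CMB, the prediction of an unchanged free-streaming fraction [3] is replaced by Eq. (26). The peaks shift even before twin recombination, by the amount in Eq. (22). The same formulas apply to atomic dark matter, and Eqs. (12) and (22) apply to any dark radiation that is tightly coupled to a component of dark matter.

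These results are exact only under the approximations of Sec. 2.1. For the benchmark $a_d/a_{\rm eq}\approx0.45$, so matter corrections are significant, and we have included SM neutrinos only at leading order on small scales. We have not compared the formulas with a Boltzmann code or with data, and a precision fit will still require both. The formulas provide the scale dependence that templates for dark acoustic oscillations should contain, together with exact limits against which such codes can be tested.
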